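\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\frac}
\newcommand{\ra}{\rightarrow}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1][Proof]{\par\medskip\noindent{\it #1.}\ }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{frontmatter}

\title{Necessary and sufficient growth conditions for positive solutions of
$N$-Laplace equations in the whole Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $-\Delta_Nu+V(x)|u|^{N-2}u=f(x,u)/|x|^\beta$ in $\R^N$ is studied under
the Ambrosetti-Rabinowitz condition, without assuming that $f$ has at most critical
growth. An existence theorem of Y. Yang is shown to remain true when its upper and
lower exponential bounds hold only along two unrelated sequences. For nonlinearities
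whose values at different points $x$ are comparable, we determine all pairs of
monotone growth bounds, taken up to constant factors, that guarantee a bounded positive
solution for every admissible potential. One explicit condition covers subcritical,
critical and supercritical growth. A necessary and sufficient condition is also found
for an individual log-convex nonlinearity. In the proofs, the Trudinger-Moser inequality
is replaced by a lower bound for the energy of a solution in terms of its maximum.
\end{abstract}

\begin{keyword}
$N$-Laplace equation\sep exponential growth\sep supercritical growth\sep
mountain-pass theorem\sep nonexistence
\MSC 35J92\sep 35J20\sep 35B33\sep 35B45
\end{keyword}
\end{frontmatter}

\section{Introduction}

On a bounded domain $\Omega\subset\R^N$, $N\geq2$, the problem
\begin{equation}\label{dir}
-\Delta_Nu=f(x,u),\qquad u\in W_0^{1,N}(\Omega),
\end{equation}
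has a well defined energy functional as long as $f(x,s)$ grows no faster than
$e^{\alpha s^{N'}}$, where $N'=N/(N-1)$. This is the range of the Trudinger-Moser
inequality \cite{Moser,Tru}. At this critical growth, Adimurthi \cite{Adi} and de
Figueiredo-Miyagaki-Ruf \cite{dMR} obtained solutions by adding a lower bound for $f$
with the same exponent $\alpha$. Such a bound cannot simply be omitted: de
Figueiredo-Ruf \cite{dR} showed that a disc may carry no positive radial solution when
$f$ behaves like a small multiple of $s^{-1}e^{\alpha s^2}$.

Our subject is the counterpart of (\ref{dir}) in the whole space,
\begin{equation}\label{P}
-\Delta_Nu+V(x)|u|^{N-2}u=\f{f(x,u)}{|x|^\beta}\quad{\rm in}\ \R^N,\qquad 0\leq\beta<N,
\end{equation}
studied by Cao \cite{Cao}, do \'O \cite{doO} and Adimurthi-Yang \cite{AY}, among others.
The functions $V$ and $f$ are always continuous, $f(x,s)=0$ for $s\leq0$, and
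$F(x,s)=\int_0^sf(x,\sigma)d\sigma$. Let $\omega$ be the area of the unit sphere, and put
$$n=N-\beta,\qquad d\nu=|x|^{-\beta}dx,\qquad c_0=\omega n^{N-1}/N.$$
The space $E$ consists of those $u\in W^{1,N}(\R^N)$ for which
$\|u\|_E^N=\int(|\nabla u|^N+V|u|^N)dx$ is finite, and the energy is
$$J(u)=\f1N\|u\|_E^N-\int_{\R^N}F(x,u)d\nu.$$
A {\it positive solution} is a function $u\in E$, $u\geq0$, $u\not\equiv0$, which
satisfies (\ref{P}) against all test functions in $E$. Yang \cite{Yang} worked with
the following hypotheses, all uniform in $x$.\medskip

\noindent$(V_1)$ $V\geq V_0>0$.\qquad $(V_2)$ $1/V\in L^{1/(N-1)}(\R^N)$.\\[1ex]
$(H_1)$ $f(x,s)\leq b_1s^{N-1}+b_2\sum_{k\geq N-1}(\alpha_0s^{N'})^k/k!$ for $s\geq0$,
where $\alpha_0,b_1,b_2>0$.\\[1ex]
$(H_2)$ $0<\mu F(x,s)\leq sf(x,s)$ for $s>0$, where $\mu>N$.\\[1ex]
$(H_3)$ $F(x,s)\leq M_0f(x,s)$ for large $s$.\\[1ex]
$(H_4)$ $\limsup_{s\ra0+}Ns^{-N}F(x,s)<\inf\{\|u\|_E^N:\int|u|^Nd\nu=1\}$.\\[1ex]
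$(H_5)$ $\liminf_{s\ra\infty}sf(x,s)e^{-\alpha_0s^{N'}}>\mathcal M:=\inf_{r>0}\mathcal M_r$,
where
\begin{equation}\label{Mr}
\mathcal M_r=\f{n^N}{\alpha_0^{N-1}r^n}\,e^{nb(r)/(N-1)},\qquad
b(r)=\f{(N-1)!}{N^N}\,r^N\max_{|x|\leq r}V.
\end{equation}

\st{Theorem A (\cite{Yang}, Theorem 1.1).} {\it Under $(V_1)$, $(V_2)$ and
$(H_1)$--$(H_5)$, equation (\ref{P}) has a positive solution of mountain-pass type.}
\medskip

Lam-Lu \cite{LL} weakened $(V_2)$, used a different constant in $(H_5)$, and gave a version
without $(H_2)$. For constant $V$, $\beta=0$ and $f=f(s)$, Ibrahim-Masmoudi-Nakanishi
\cite{IMN} related planar ground states to the upper limit of $s^2e^{-\alpha_0s^2}F(s)$;
see Masmoudi-Sani \cite{MS} for general $N$. In these results an exponential upper bound
is imposed for all large $s$. Radial solutions of autonomous equations can be found
without such a bound by shooting. This was done by Atkinson-Peletier \cite{AP}, whose
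condition involves $\log f-\f s2(\log f)'$ for log-convex $f$, and by
Garc\'{\i}a-Huidobro et al.\ \cite{GM} for the $N$-Laplacian. Truncation has also been
applied to supercritical exponential problems, see for example \cite{SS}.

We ask which growth conditions are really needed in Theorem A. No symmetry is assumed, and
$J$ need not be finite on all of $E$. We keep $(V_1)$ and $(H_2)$, and assume\medskip

\noindent$(V_3)$ either $\beta>0$, or $\{V\leq M\}$ has finite measure for every $M$;\\[1ex]
$(H_0)$ $Q(t):=\sup\{s^{1-N}f(x,s):x\in\R^N,\ 0<s\leq t\}$ is finite for every $t>0$.\medskip

\noindent Condition $(V_3)$ follows from $(V_2)$. Condition $(H_0)$ does not restrict the
growth of $f$ at infinity. It gives a meaning to (\ref{P}) and to $J(u)$ for bounded
$u\in E$. Our first result uses the following weak forms of $(H_1)$, $(H_3)$ and
$(H_5)$, with $\alpha_0>0$.\medskip

\noindent$(H_1')$ $\liminf_{t\ra\infty}t^{-N'}\log Q(t)\leq\alpha_0$.\\[1ex]
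$(H_3')$ As $s\ra\infty$, either $F(x,s)=o(sf(x,s))$ uniformly in $x$, or
$f(x,s)=o(s^{N'}f(y,s))$ uniformly in $x,y$.\\[1ex]
$(H_5')$ $\limsup_{s\ra\infty}N'\alpha_0s^{N'}e^{-\alpha_0s^{N'}}\inf_xF(x,s)>\mathcal M/e$.

\st{Theorem 1.1.} {\it Assume $(V_1)$, $(V_3)$, $(H_0)$, $(H_1')$, $(H_2)$, $(H_3')$ and
$(H_5')$. Then (\ref{P}) has a bounded positive solution $u$ with
$0<J(u)<c_0\alpha_0^{1-N}$. The same holds if $(H_5')$ is replaced by the existence of a
bounded $w\in E\setminus\{0\}$, $w\geq0$, such that
\begin{equation}\label{level}
\max_{\theta\geq0}J(\theta w)<c_0\alpha_0^{1-N}.
\end{equation}}

The solution is a mountain-pass critical point of a truncation of $J$. Clearly $(H_1)$
implies $(H_0)$ and $(H_1')$, and $(H_3)$ implies $(H_3')$. Integration shows that $(H_5)$
implies $(H_5')$. Thus the hypotheses of Theorem A imply those of Theorem 1.1. The main
difference is that the upper bound is needed only along one sequence, and the lower bound
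along another. Note also that $(H_3')$ is automatic when $f=f(s)$. If such an $f$ is
nondecreasing and satisfies $(H_0)$ and $(H_2)$, then {\it existence can fail only if
$s^{-N'}\log f(s)$ has a limit in $(0,+\infty]$}. Indeed, if there is no limit, take
$\alpha_0$ strictly between the lower and upper limits and use $F(s+1)\geq f(s)$. If the
limit is zero, use (\ref{level}) with small $\alpha_0$.

We next look for all pairs of bounds that can take the place of $(H_1)$ and $(H_5)$. Define
$$\ell(y)=\log y+(N-1)\log\log y\quad(y\geq e),\qquad \ell(y)=1\quad(0\leq y\leq e).$$
Let $q_-\leq q_+$ be continuous, nondecreasing, unbounded functions from $[1,\infty)$ to
$[e,\infty)$. Denote by $\mathcal F(q_-,q_+)$ the class of all $f$ that satisfy $(H_0)$,
$(H_2)$ and, for some $\Lambda,R\geq1$ depending on $f$,
\begin{equation}\label{class}
\f{q_-(s)}{\Lambda}\leq\f{f(x,s)}{s^{N-1}}\leq\Lambda q_+(s),\qquad
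f(x,s)\leq\Lambda f(y,s)\qquad(x,y\in\R^N,\ s\geq R).
\end{equation}
The last inequality is no restriction if $f=f(s)$ or if $q_-=q_+$. Nonexistence will be
proved for the following potentials.\medskip

\noindent$(V_4)$ $V(x)=v(|x|)$, where $v\in C^1[0,\infty)$, $v(0)>0$, $v'>0$ on $(0,\infty)$
and $v(r)\ra\infty$ as $r\ra\infty$.\medskip

\noindent They satisfy $(V_1)$ and $(V_3)$. The example $1+|x|^{N^2}$ satisfies $(V_2)$
as well.

\st{Theorem 1.2.} {\it Let $g_\pm=\ell\circ q_\pm$. Equation (\ref{P}) has a bounded positive
solution for every $V$ satisfying $(V_1)$, $(V_3)$ and every $f\in\mathcal F(q_-,q_+)$ if and
only if
\begin{equation}\label{star}
\sup_{1\leq s\leq t}\Big\{g_-(s)-\Big(\f st\Big)^{N'}g_+(t)\Big\}=+\infty.
\end{equation}
If (\ref{star}) holds and $s^{-N'}g_-(s)$ is unbounded, then each of these equations has
infinitely many bounded positive solutions. If (\ref{star}) fails, then for every $V$
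satisfying $(V_4)$ there is $f=f(s)$ in $\mathcal F(q_-,q_+)$ for which there is none.}
\medskip

Condition (\ref{star}) always holds for subcritical growth. For the upper bound in $(H_1)$
it reduces to $\limsup s^Nq_-(s)e^{-\alpha_0s^{N'}}=+\infty$. Here are two examples of a
different kind, where $q_\pm=s^{1-N}f$ and the formulas are meant for large $s$.
\begin{itemize}
\item Let $f(s)=s^{-3-\sin s}e^{s^{N'}}$, so that
$g_\pm=s^{N'}-(2+\sin s)\log s+O(1)$. Taking $\sin s=-1$ and $t=s+\pi$ gives (\ref{star}).
Hence solutions exist, although $sf(s)e^{-s^{N'}}\ra0$.
\item Let $f(s)=\exp\{s^{N'}(\log s+\theta\sin\log s)\}$, which grows faster than every
$e^{\alpha s^{N'}}$. If $\theta>1$, then $s^{-N'}g_\pm(s)$ drops by a fixed amount in each
period of the sine, and there are infinitely many solutions for every admissible $V$. If
$0\leq\theta<1$, then (\ref{star}) fails.
\end{itemize}

For log-convex nonlinearities, the class considered in \cite{AP}, the question can be
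answered for each $f$ separately.

\st{Theorem 1.3.} {\it Let $f(s)=s^{N-1}q(s)$ satisfy $(H_2)$, where $q\in C^1[0,\infty)$ is
nondecreasing. Suppose that $\log f$ is convex for large $s$, and put $g=\ell\circ q$. Then
(\ref{P}) has a bounded positive solution for every $V$ satisfying $(V_1)$, $(V_3)$ if and
only if
\begin{equation}\label{AP}
\limsup_{s\ra\infty}\big\{N'g(s)-sg'(s)\big\}=+\infty.
\end{equation}}

To prove existence, we cut off $f$ above a height $t$. A path of Moser functions of height
$s\leq t$ bounds the min-max value by $c_0s^N(g_-(s)-C)^{1-N}$. On the other hand, a
solution whose maximum exceeds $t$ has energy at least $c_0t^N(g_+(t)+C)^{1-N}$. For
suitable $s$ and $t$ these bounds are incompatible, so the mountain-pass solution stays
below $t$. The second bound is the main new estimate. It is derived by the level set
method of Talenti \cite{Tal}.

Some limits of these results should be mentioned. We do not remove $(H_2)$ or the last
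inequality in (\ref{class}), and we do not claim that the constant $\mathcal M/e$ is
optimal. The nonexistence statements concern bounded solutions. Under $(H_1)$ this is no
restriction: then $f(x,u)\in L^{N'}(\nu)$ for all $u\in E$ by the singular Trudinger-Moser
inequality \cite{AY}, and Lemma 2.2 below shows that every positive solution is bounded.

Section 2 contains the energy estimate, and Section 3 deals with the truncated functionals.
The existence statements are proved in Section 4, and the nonexistence statements in
Section 5.

\section{Key estimates}

From now on $V$ satisfies $(V_1)$ and $(V_3)$, and $c$, $C$ denote positive constants which
may change from line to line. We shall use the elementary facts
\begin{equation}\label{l1}
1\leq y\ell'(y)=1+\f{N-1}{\log y}\leq N\quad(y>e),\qquad
\ell(yz)\leq\ell(y)+N\log z\quad(z\geq1),
\end{equation}
\begin{equation}\label{l2}
\ell(y)\leq\Gamma\quad\Longrightarrow\quad y\leq N^{N-1}\Gamma^{1-N}e^\Gamma.
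\end{equation}
For (\ref{l2}) one may assume $y\geq e$ and $\ell(y)=\Gamma$. Then
$e^\Gamma=y(\log y)^{N-1}$ and $\Gamma\leq N\log y$.

The first lemma is known, compare \cite{LL,LY}.

\st{Lemma 2.1.} {\it For $N\leq k<\infty$ the embedding $E\subset L^k(\nu)$ is compact, and
its norm is bounded in terms of $N,\beta,V_0,k$.}

\pf On a ball this follows from the Rellich theorem and H\"older's inequality, because
$|x|^{-\beta}\in L_{\rm loc}^\theta$ for some $\theta>1$. If $\beta>0$, then
$\int_{|x|>\rho}|u|^kd\nu\leq C\rho^{-\beta}\|u\|_E^k$. If $\beta=0$, the norm is bounded by
the Sobolev inequality, and
$$\int_{|x|>\rho}|u|^Ndx\leq M^{-1}\|u\|_E^N
+\big|\{V\leq M,\ |x|>\rho\}\big|^{1/2}\|u\|_{L^{2N}}^N.$$
So the tails are uniformly small in $L^N$ on bounded subsets of $E$, and by interpolation
also in $L^k$.\epf

Let $u\in E$, $u\geq0$, $u\not\equiv0$, be a weak solution of
$-\Delta_Nu+Vu^{N-1}=h|x|^{-\beta}$, where $0\leq h\in L^{N'}(\nu)$. Put
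$T={\rm ess\,sup}\,u$. For $\sigma>0$ define nonincreasing, right continuous functions
$m$, $\phi$ and $A$ by
$$m(\sigma)=\nu(\{u>\sigma\}),\qquad
\phi(\sigma)=\int_{u>\sigma}h\,d\nu=\omega A(\sigma)^{N-1}.$$

\st{Lemma 2.2.} {\it We have $T<\infty$, $A>0$ on $(0,T)$, and
\begin{equation}\label{iso}
nm\leq-Am'\quad\hbox{a.e. in }(0,T).
\end{equation}
Moreover, for $0<\sigma<T$ and with $C=C(N,\beta,V_0)$,
\begin{align}
&T-\sigma\leq C\big(\|h\|_\infty m(\sigma)\big)^{1/(N-1)},\label{top}\\
&n\int_0^\sigma\f{d\tau}{A(\tau)}\leq C+\log^+\f1{m(\sigma)},\label{time}\\
&\int_{\R^N}(u-\sigma)_+^Nd\nu\leq CA(\sigma)^N.\label{tail}
\end{align}}

\pf Testing the equation with $\min\{(u-\sigma)_+,\epsilon\}$ gives
\begin{equation}\label{test}
\int_{\sigma<u\leq\sigma+\epsilon}|\nabla u|^Ndx
+\epsilon V_0\sigma^{N-1}|\{u>\sigma+\epsilon\}|\leq\epsilon\omega A(\sigma)^{N-1}.
\end{equation}
Since $\nu(S)\leq C|S|^{n/N}$ for measurable sets $S$, it follows that
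\begin{equation}\label{mA}
m(\sigma)\leq C\big(A(\sigma)/\sigma\big)^{(N-1)n/N}.
\end{equation}
In particular $A>0$ on $(0,T)$.

Let $\theta=n/N$, $y=|x|^{\theta-1}x$ and $\tilde u(y)=u(x)$. For radial functions this is
the substitution of Adimurthi-Sandeep \cite{AS}. Its differential has singular values
$\theta|x|^{\theta-1}$ (once) and $|x|^{\theta-1}$. Hence $dy=\theta\,d\nu$ and
$|\nabla\tilde u|^Ndy\leq\theta^{1-N}|\nabla u|^Ndx$, and $\tilde u\in W^{1,N}(\R^N)$ because
a point is removable. By the isoperimetric inequality, the coarea formula, H\"older's
inequality and (\ref{test}),
\begin{align*}
\epsilon\,\omega^{1/N}\big(nm(\sigma+\epsilon)\big)^{1/N'}
&\leq\int_{\sigma<\tilde u\leq\sigma+\epsilon}|\nabla\tilde u|dy\\
&\leq\big(\epsilon\omega A(\sigma)^{N-1}\big)^{1/N}
\big(m(\sigma)-m(\sigma+\epsilon)\big)^{1/N'}.
\end{align*}
That is, $\epsilon nm(\sigma+\epsilon)\leq A(\sigma)(m(\sigma)-m(\sigma+\epsilon))$, which
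proves (\ref{iso}).

If $A\leq Bm^\delta$ with constants $B,\delta>0$, then integration of (\ref{iso}) gives
$n\delta(T-\sigma)\leq Bm(\sigma)^\delta$. Thus the bound
$\phi\leq\|h\|_{L^{N'}(\nu)}m^{1/N}$ yields $T<\infty$, and $\phi\leq\|h\|_\infty m$ yields
(\ref{top}).

Let $\sigma_0=\inf\{\sigma>0:m(\sigma)\leq1\}$. By (\ref{mA}) and monotonicity,
$A\geq c\sigma_0$ on $(0,\sigma_0)$, so $\int_0^{\sigma_0}d\tau/A\leq C$. Integrating
$n/A\leq-(\log m)'$ beyond $\sigma_0$ proves (\ref{time}).

Finally let $a=A(\sigma)$. For $0<\tau\leq a$, (\ref{mA}) gives
$m(\sigma+\tau)\leq C(a/\tau)^{N-1}$. For $\tau\geq a$, (\ref{iso}) then gives
$m(\sigma+\tau)\leq Ce^{-n(\tau-a)/a}$. Hence
$N\int_0^\infty\tau^{N-1}m(\sigma+\tau)d\tau\leq Ca^N$, which is (\ref{tail}).\epf

In the rest of this section $f$ satisfies $(H_0)$ and $(H_2)$, $u$ is a bounded positive
solution of (\ref{P}), $h=f(x,u)$, and $R\geq1$. Suppose for the moment that, for some
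$\Lambda\geq1$,
\begin{equation}\label{ratio}
f(x,s)\leq\Lambda f(y,s)\qquad(x,y\in\R^N,\ R\leq s\leq T).
\end{equation}
The function $\bar f(s)=\sup_xf(x,s)$ is lower semicontinuous, and
$h\geq\bar f(u)/\Lambda$ where $u\geq R$. Taking difference quotients, we get
$-\bar fm'\leq-\Lambda\phi'$ a.e. in $(R,T)$. By (\ref{iso}),
$n\bar fm\leq-\Lambda A\phi'=-(\Lambda\omega/N')(A^N)'$. Therefore (\ref{ratio}) implies
\begin{equation}\label{Fm}
\int_\sigma^T\bar f(\tau)m(\tau)d\tau\leq\f{\Lambda\omega}{nN'}A(\sigma)^N
\qquad(R\leq\sigma<T).
\end{equation}

\st{Lemma 2.3.} {\it Let $\Gamma>N$ and $p=nT/\Gamma$. Assume one of the following.

$(a)$ $\Gamma\geq\ell(Q(T))$.

$(b)$ $T\geq2R$, $f=f(s)$ is Lipschitz on $[R,T]$, and $f'\leq(N'\Gamma/T)f$ a.e. there.

\noindent Then, with $C=C(N,\beta,V_0)$,
\begin{equation}\label{hyp}
\int_0^{T-p}\f{d\sigma}{A(\sigma)}\leq\f Tp+C.
\end{equation}}

\pf $(a)$ We have $h\leq Q(T)T^{N-1}$. By (\ref{top}) and (\ref{l2}),
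$m(T-p)\geq c\,\Gamma^{1-N}/Q(T)\geq ce^{-\Gamma}$. Now (\ref{time}) gives (\ref{hyp}).

$(b)$ We adapt Ding's lower bound for the mass in Liouville's equation, see \cite{CL}. For
$R\leq\sigma<T$ define $B(\sigma)>0$ by
$\f{\omega}{nN'}B(\sigma)^N=\int_\sigma^Tfm\,d\tau$. Then $B$ is locally Lipschitz,
$B(T-)=0$, and $B\leq A$ by (\ref{Fm}) with $\Lambda=1$. Hence, almost everywhere,
$$\omega B^{N-1}\leq\phi=fm+\int_\sigma^Tf'm\,d\tau
\leq-\f{\omega(N-1)}nB^{N-1}B'+\f\omega pB^N.$$
So $(p-B)'\geq c_1(p-B)/p$ with $c_1=n/(N-1)$, and
$B(\sigma)\geq p(1-e^{-c_1(T-\sigma)/p})$. Since $A$ is nonincreasing and $T\geq2R$, we obtain
$$A(\sigma)\geq p\big(1-e^{-c_1(T-\sigma)/(2p)}\big)\qquad(0<\sigma<T).$$
The integral in (\ref{hyp}) is therefore at most
$T/p+\int_1^\infty(e^{c_1\tau/2}-1)^{-1}d\tau$.\epf

We now come to the energy estimate.

\st{Lemma 2.4.} {\it Let the assumptions of Lemma 2.3 hold. If (\ref{ratio}) is satisfied,
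then
\begin{equation}\label{E1}
J(u)\geq\f{c_0T^N}{\Gamma^{N-1}}\Big(1-\f{C\Lambda}\Gamma\Big).
\end{equation}
If instead $\kappa F(x,s)\leq sf(x,s)$ for all $x$ and all $s\geq R$, where $\kappa>0$, then
\begin{equation}\label{E2}
J(u)\geq\f{c_0T^N}{\Gamma^{N-1}}\Big(1-\f C\Gamma-\f K\kappa\Big).
\end{equation}
Here $C$ depends only on $N,\beta,V_0,\mu,Q(R)$, and $K$ only on $N,\mu$.}

\pf Put $\delta=\f12(\f1N-\f1\mu)$ and
$$\sigma_*=\inf\{\sigma>0:\delta A(\sigma)^{N-1}\leq p^{N-1}\},\qquad
u_*=\min\{u,\sigma_*\},\qquad I=\int_0^{\sigma_*}\phi\,d\sigma.$$
Testing (\ref{P}) with $u$ and with $u_*$ gives
$$\|u\|_E^N=\int_0^T\phi\,d\sigma,\qquad \|u_*\|_E^N\leq\int hu_*d\nu=I.$$
On $(0,\sigma_*)$ we have $\delta A^{N-1}\geq p^{N-1}$. On all of $(0,T)$, Young's
inequality gives $A^{N-1}/N\geq p^{N-1}-p^N/(N'A)$. Using (\ref{hyp}) we find
\begin{align}
\f1N\|u\|_E^N-\Big(\f1\mu+\delta\Big)I
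&=\omega\int_0^{\sigma_*}\delta A^{N-1}d\sigma
+\omega\int_{\sigma_*}^T\f{A^{N-1}}Nd\sigma\nonumber\\
&\geq\omega\int_0^{T-p}\Big(p^{N-1}-\f{p^N}{N'A}\Big)d\sigma
\geq\f\omega Np^{N-1}T-Cp^N.\label{kin}
\end{align}

Let $\sigma_1=\max\{\sigma_*,R\}$. Then
$$F(x,u)\leq F(x,u_*)+\f{Q(R)}N(u^N-u_*^N)+\big(F(x,u)-F(x,\sigma_1)\big)_+.$$
By $(H_2)$ the function $F(x,s)/s$ increases with $s$, so $F(x,u_*)\leq u_*f(x,u)/\mu$. The
integral of the first term is thus at most $I/\mu$. For the second term we use
$u^N-u_*^N\leq\epsilon u_*^N+C_\epsilon(u-\sigma_*)_+^N$. Lemma 2.1 gives
$\int u_*^Nd\nu\leq CI$. Letting $\sigma\downarrow\sigma_*$ in (\ref{tail}) gives
$\int(u-\sigma_*)_+^Nd\nu\leq Cp^N$, which is trivial if $\sigma_*=T$. With a small fixed
$\epsilon$, the integral of the second term is at most $\delta I+Cp^N$. Together with
(\ref{kin}), this shows
$$J(u)\geq\f\omega Np^{N-1}T-Cp^N-X,\qquad
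X=\int_{u>\sigma_1}\big(F(x,u)-F(x,\sigma_1)\big)d\nu.$$
If $\sigma_1\geq T$, then $X=0$. Otherwise note that $\delta A(\sigma_1)^{N-1}\leq p^{N-1}$.
Under (\ref{ratio}), inequality (\ref{Fm}) gives $X\leq C\Lambda p^N$. Under the other
assumption, $X\leq T\phi(\sigma_1)/\kappa\leq\omega p^{N-1}T/(\delta\kappa)$. Since
$\f\omega Np^{N-1}T=c_0T^N\Gamma^{1-N}$ and $p/T=n/\Gamma$, the lemma follows with
$K=N/\delta$.\epf

\section{Truncated functionals and compactness analysis}

In this section $f$ satisfies $(H_0)$ and $(H_2)$.

\subsection{The truncated functionals and their profiles}

Fix $\kappa\geq\mu$. For $t\geq1$ and $s\geq0$ let
$$f_t(x,s)=\min\big\{f(x,s),\ Q(t)s^{N-1}\max\{1,s/t\}^{\kappa-N}\big\},$$
and let $f_t=0$ for $s<0$. Define $F_t$, $Q_t$, $J_t$ from $f_t$ in the same way as $F$,
$Q$, $J$ from $f$. Note that $f_t=f$ for $s\leq t$.

\st{Lemma 3.1.} {\it $(i)$ $f_t$ satisfies $(H_0)$ and $(H_2)$, with the same $\mu$. If
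$R\leq t$ and $\kappa F\leq sf$ for $s\geq R$, then $\kappa F_t\leq sf_t$ for $s\geq R$. If
$f$ satisfies (\ref{ratio}), so does $f_t$.

$(ii)$ If $\alpha t^{N'}\geq\max\{\ell(Q(t)),N\kappa\}$, then
$\alpha T^{N'}\geq\ell(Q_t(T))$ for all $T\geq t$.

$(iii)$ $J_t\in C^1(E,\R)$, and $J_t(u)\geq\|u\|_E^N/(2N)$ when $\|u\|_E$ is small.}

\pf $(i)$ For $s\geq t$ we have $f_t=\min\{f,\psi\}$, where
$\psi(s)=Q(t)t^{N-\kappa}s^{\kappa-1}$. Suppose that $0<\kappa_1\leq\kappa$ and
$\kappa_1F\leq sf$ for $s\geq t$. Then for such $s$ we have $\kappa_1F_t\leq sf$, and also
$$\kappa_1F_t(x,s)\leq tf(x,t)+\kappa\int_t^s\psi\,d\sigma\leq s\psi(s).$$
So $\kappa_1F_t\leq sf_t$. We apply this with $\kappa_1=\mu$ and $\kappa_1=\kappa$. The other
claims are immediate, since $\psi$ does not depend on $x$.

$(ii)$ Since $Q_t(T)\leq Q(t)(T/t)^\kappa$, (\ref{l1}) gives
$\ell(Q_t(T))\leq\alpha t^{N'}(1+\log(T/t))\leq\alpha T^{N'}$.

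$(iii)$ We have $f_t\leq C(s^{N-1}+s^{\kappa-1})$ and, by $(H_2)$,
$F_t\leq C(s^\mu+s^\kappa)$. It remains to use Lemma 2.1.\epf

\subsection{Min-max value}

By a {\it path of height $s$} we mean a continuous map $\gamma:[0,1]\ra E$ with
$\gamma(0)=0$, $0\leq\gamma(\theta)\leq s$ for all $\theta$, and $J(\gamma(1))<0$. We build
such paths from Moser's functions \cite{Moser}, keeping their height fixed and varying the
radius of the plateau.

\st{Lemma 3.2.} {\it Fix $r>0$. For large $Y$ there is a number
$$\Gamma_Y=\log Y+N\log\log Y+\log\f{eN'r^n}{n^N}-\f{nb(r)}{N-1}+o(1)\qquad(Y\ra\infty)$$
with the following property. If $s>0$ and $F(x,s)\geq Ys^N$ for $|x|\leq r$, then some path
$\gamma$ of height $s$ satisfies $\max J\circ\gamma\leq c_0s^N\Gamma_Y^{1-N}$.}

\pf Write $b=b(r)$, and for $L\geq1$ let $M_L(x)=\min\{1,L^{-1}\log^+(r/|x|)\}$. Since
$\int_0^r\rho^{N-1}\log^N(r/\rho)d\rho=(N-1)!\,r^N/N^N$, we have
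$\|M_L\|_E^N\leq\omega(L^{1-N}+bL^{-N})$. The set $\{M_L=1\}$ has $\nu$-measure
$\omega r^ne^{-nL}/n$. Hence
$$J(sM_L)\leq\f\omega Ns^N\psi(L),\qquad
\psi(L)=L^{1-N}+bL^{-N}-\f Nnr^nYe^{-nL}.$$
For large $Y$ we have $\psi(1)<0$, while $\psi$ is positive for large $L$ and tends to zero.
So $\psi$ attains a positive maximum at some $L_0>1$, and $\psi(L_0)>0$ forces
$L_0\ra\infty$ as $Y\ra\infty$. The equation $\psi'(L_0)=0$ reads
$Nr^nYe^{-nL_0}=(N-1+o(1))L_0^{-N}$. Consequently
\begin{align*}
nL_0&=\log Y+N\log\log Y+\log(N'r^n/n^N)+o(1),\\
\psi(L_0)&=L_0^{1-N}+\Big(b-\f{N-1}n+o(1)\Big)L_0^{-N}
=\Big(L_0+\f1n-\f b{N-1}+o(1)\Big)^{1-N}.
\end{align*}
Put $\Gamma_Y=n\psi(L_0)^{-1/(N-1)}$, and choose $L_1>1$ with
$L_1^{1-N}+bL_1^{-N}\leq\psi(L_0)$. The required path consists of the segment from $0$ to
$sM_{L_1}$, followed by the functions $sM_L$ with $L$ decreasing from $L_1$ to $1$.\epf

\subsection{Palais-Smale sequences}

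\st{Lemma 3.3.} {\it Let $\gamma$ be a path of height $s\leq t$. Then (\ref{P}), with $f_t$ in
place of $f$, has a bounded positive solution $u_t$ such that
$0<J_t(u_t)\leq\max J\circ\gamma$.}

\pf Let $(u_j)$ be a Palais-Smale sequence of $J_t$. It is bounded, because
$$\Big(\f1N-\f1\mu\Big)\|u_j\|_E^N\leq J_t(u_j)-\f1\mu\langle J_t'(u_j),u_j\rangle.$$
Pass to a subsequence converging weakly to $u$. By Lemma 2.1 and H\"older's inequality,
$\int f_t(x,u_j)(u_j-u)d\nu\ra0$, and likewise with $f_t(x,u)$ in place of $f_t(x,u_j)$.
Also $\langle J_t'(u_j)-J_t'(u),u_j-u\rangle\ra0$. The inequality
$(|a|^{N-2}a-|b|^{N-2}b)\cdot(a-b)\geq2^{2-N}|a-b|^N$ now shows that $u_j\ra u$ in $E$.

Since $J_t=J$ along $\gamma$, Lemma 3.1$(iii)$ and the mountain-pass theorem \cite{AR} give
a critical point $u_t$ with $0<J_t(u_t)\leq\max J\circ\gamma$. Testing with its negative part
shows that $u_t\geq0$. As $f_t(x,u_t)\in L^{N'}(\nu)$, Lemma 2.2 shows that $u_t$ is
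bounded.\epf

\section{Nontrivial positive solutions}

In each proof below we choose a path and a height $t$, and show that $T=\|u_t\|_\infty$ does
not exceed $t$. Then $u_t$ solves (\ref{P}), and $J(u_t)=J_t(u_t)$. Lemma 2.4 will be applied
to $f_t$ with $t\geq R$. Its constants are independent of $t$, since $Q_t(R)=Q(R)$.

\pf[Proof of Theorem 1.1] Assume $(H_5')$. There are $r>0$ and $\beta_1>\mathcal M_r/e$ such
that, for arbitrarily large $s$,
$$\inf_xF(x,s)\geq Ys^N,\qquad Y=\f{\beta_1e^{\alpha_0s^{N'}}}{N'\alpha_0s^{N+N'}}.$$
Using $N+N'=NN'$ and (\ref{Mr}), we find
$\Gamma_Y=\alpha_0s^{N'}+\log(e\beta_1/\mathcal M_r)+o(1)$. Thus Lemma 3.2 gives a path
$\gamma$ of finite height with $\max J\circ\gamma<c_0\alpha_0^{1-N}$. Under (\ref{level}) a
segment of the ray through $w$ is such a path, since $J(\theta w)\ra-\infty$ by $(H_2)$. Fix
$\alpha>\alpha_0$ and $\epsilon>0$ with
\begin{equation}\label{gap}
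\max J\circ\gamma<(1-\epsilon)c_0\alpha^{1-N}.
\end{equation}

In the first case of $(H_3')$, take $\kappa=\max\{\mu,2K/\epsilon\}$, and $R\geq1$ such that
$\kappa F\leq sf$ for $s\geq R$. In the second case, take $\kappa=\mu$, and $R$ so large that
(\ref{ratio}) holds for every $T\geq R$ with a constant $\Lambda(T)=o(T^{N'})$.

By $(H_1')$ there are arbitrarily large $t$ with
$\alpha t^{N'}\geq\max\{\ell(Q(t)),N\kappa\}$. Take such a $t$, let $u_t$ be given by
Lemma 3.3, and suppose that $T>t$. By Lemma 3.1, we may apply Lemma 2.4 to $f_t$ with
$\Gamma=\alpha T^{N'}$. If $t$ is large, (\ref{E2}) in the first case and (\ref{E1}) in the
second give $J_t(u_t)\geq(1-\epsilon)c_0\alpha^{1-N}$. This contradicts (\ref{gap}).\epf

\pf[Proof of the existence statements in Theorem 1.2] Let $f\in\mathcal F(q_-,q_+)$ and
$\kappa=\mu$. The constants below depend on $f$ and $V$, but not on $s$ or $t$. By
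(\ref{class}) and (\ref{l1}), $\ell(Q(t))\leq g_+(t)+C$. By (\ref{star}) we can choose
$s\leq t$ such that
$$D:=g-(s/t)^{N'}g_+(t),\qquad\hbox{where }g=g_-(s),$$
is as large as we please. Since $g\geq D$, both $g$ and $s$ are then large.

Let $s_1=s(1+1/g)$. If $t<s_1$, then $g_+(t)\geq g$ would give
$D\leq g(1-(1+1/g)^{-N'})\leq N'$. Hence $s_1\leq t$. Integrating the lower bound in
(\ref{class}) over $[s,s_1]$, we get $F(x,s_1)\geq Ys_1^N$ with
$Y=q_-(s)/(2^N\Lambda g)$. For this $Y$ and $r=1$ we have $\Gamma_Y=g+O(1)$. So there is a
path $\gamma$ of height $s_1$ with
\begin{equation}\label{up}
\max J\circ\gamma\leq c_0s^N(g-C)^{1-N},
\end{equation}
where the factor $(1+1/g)^N$ has been absorbed into $C$.

Let $u_t$ be given by Lemma 3.3, and suppose that $T>t$. Put $\Gamma_0=g-D/2\geq D/2$ and
$\alpha=\Gamma_0s^{-N'}$. For large $D$,
$$\alpha t^{N'}\geq g_+(t)+D/2\geq\max\{\ell(Q(t)),N\kappa\}.$$
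By Lemma 3.1, estimate (\ref{E1}) applies with $\Gamma=\alpha T^{N'}\geq\Gamma_0$. It gives
$J_t(u_t)\geq c_0s^N\Gamma_0^{1-N}(1-C/\Gamma_0)$. Comparison with (\ref{up}) yields
\begin{equation}\label{cmp}
1-\f C{\Gamma_0}\leq\Big(\f{\Gamma_0}{\Gamma_0+D/2-C}\Big)^{N-1}
\leq\f{\Gamma_0}{\Gamma_0+D/2-C}.
\end{equation}
Thus $(D/2-C)(\Gamma_0-C)\leq C\Gamma_0$, which is false when $\Gamma_0\geq2C$ and $D>6C$.
Therefore $T\leq t$.

Now suppose that $s^{-N'}g_-(s)$ is unbounded, and let $\epsilon>0$. The construction leading
to (\ref{up}) works for every large $s$. Hence there is a path $\gamma_1$ of some height
$s_2$ with $\max J\circ\gamma_1<\epsilon$. Take $D$ so large that $t\geq s_2$, and apply
Lemma 3.3 to whichever of $\gamma$, $\gamma_1$ has the smaller maximum. The same argument
produces a solution with $0<J(u)<\epsilon$. As $\epsilon$ is arbitrary, there are infinitely
many solutions.\epf

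\pf[Proof of sufficiency in Theorem 1.3] By $(H_2)$, $q(s)\ra\infty$. Let $\kappa=\mu$, and
fix $R\geq1$ such that $\log f$ is convex on $[R,\infty)$ and $f'(R)>0$. For large $t$ put
$$k=f'(t)/f(t),\qquad\Gamma_0=kt/N',\qquad D=2(g(t)-\Gamma_0).$$
By convexity $\Gamma_0\ra\infty$ as $t\ra\infty$. By (\ref{l1}),
$kt=N-1+tq'(t)/q(t)\leq N-1+tg'(t)$. So (\ref{AP}) allows us to take $t$, $\Gamma_0$ and $D$
all arbitrarily large.

Convexity gives $f(s)\geq f(t)e^{-k(t-s)}$ on $[R,t]$, and so $F(t)\geq f(t)/(2k)$. Since
$kt\leq N'g(t)$, we have $F(t)\geq Yt^N$ with $Y=q(t)/(2N'g(t))$. Lemmas 3.2 and 3.3 provide
$u_t$ with $J_t(u_t)\leq c_0t^N(g(t)-C)^{1-N}$.

For $s\geq t$ we have $f'(s)/f(s)\geq k\geq(\mu-1)/s$, and hence
$f_t(s)=f(t)(s/t)^{\mu-1}$. It follows that $f_t'\leq kf_t$ a.e. on $[R,\infty)$. If $T>t$,
then $f_t$ satisfies assumption $(b)$ of Lemma 2.3 with $\Gamma=kT/N'$, and (\ref{E1}) gives
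$J_t(u_t)\geq c_0t^N\Gamma_0^{1-N}(1-C/\Gamma_0)$. This leads to (\ref{cmp}) again, which is
impossible.\epf

\section{Nonexistence results}

Both necessity statements will be deduced from the following result. It is a whole space
analogue, for all $N$ and for arbitrarily fast growth, of the theorem of \cite{dR} mentioned
in the introduction.

\st{Proposition 5.1.} {\it Assume $(V_4)$. Let $f(s)=s^{N-1}q(s)$, where $q\in C^1[0,\infty)$
is nondecreasing, unbounded and positive on $(0,\infty)$. Suppose that $g=\ell\circ q$
satisfies
\begin{equation}\label{poh}
sg'(s)\geq N'g(s)-C_0\quad\hbox{for large }s.
\end{equation}
Then for all small $\lambda>0$, equation (\ref{P}) with nonlinearity $\lambda f$ has no
bounded positive solution.}

\pf By (\ref{l1}) and (\ref{poh}), $sq'/q\geq(N'g-C_0)(1-(N-1)/\log q)$ for large $s$. Since
$g\leq N\log q$ there, and $q'\geq0$ everywhere, there is $C_1>0$ such that
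\begin{equation}\label{chi}
\chi(s):=\f{sf'(s)}{f(s)}\geq N'(g(s)-C_1)\quad\hbox{for all }s>0.
\end{equation}
Suppose that bounded positive solutions $u=u_\lambda$ exist along a sequence $\lambda\ra0$.
We reach a contradiction in four steps.

\st{Step 1.} {\it Each $u$ is radial and nonincreasing.}\medskip

Here $\lambda$ is fixed. The equation has the form $-\Delta_Nu=c(x)u^{N-1}$ with
$c\in L^\theta_{\rm loc}$ for some $\theta>1$. By Serrin's H\"older estimate and Harnack
inequality \cite{Ser}, $u$ is continuous and strictly positive. The right side is locally
bounded away from the origin, so $u\in C^1(\R^N\setminus\{0\})$ by \cite{Tol}. Put
$$H(\rho,s)=\lambda\rho^{-\beta}f(s)-v(\rho)s^{N-1},$$
with $H(0,s)=+\infty$ for $s>0$ if $\beta>0$. Since $f'(s)\leq Cs^{N-2}$ on
$(0,\|u\|_\infty]$, there is $\rho_0$ such that $H(\rho,\cdot)$ is decreasing on
$[0,\|u\|_\infty]$ for $\rho\geq\rho_0$. In particular $-\Delta_Nu\leq0$ for $|x|>\rho_0$.
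As $u\in L^N$, the local supremum estimate for subsolutions gives $u(x)\ra0$ as
$|x|\ra\infty$.

We use moving planes \cite{GNN}, in a form that needs no strong comparison principle. For
$a>0$ and $x=(a+d,x')$ with $d\geq0$, write $x^a=(a-d,x')$ and $U_a(x)=u(x)-u(x^a)$. Let
$\mathcal A$ be the set of those $a>0$ for which $\sup U_a>0$.

Let $a\in\mathcal A$. The maximum points of $U_a$ form a nonempty compact subset of
$\{d>0\}$. At one of them,
\begin{equation}\label{mp}
H(|x|,u(x))\geq H(|x^a|,u(x^a)).
\end{equation}
Indeed, otherwise the strict reverse inequality holds on the support of
$\psi=(U_a-\max U_a+\epsilon)_+$ for small $\epsilon$. Test the equations of $u(x)$ and
$u(x^a)$ with $\psi$ and subtract. The gradient terms give a nonnegative number and the
right sides a negative one, which is absurd. At a maximum point satisfying (\ref{mp}),
$$H(|x|,u(x))-H(|x|,u(x^a))\geq\big(V(x)-V(x^a)\big)u(x^a)^{N-1}>0.$$
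Hence $|x|<\rho_0$. The left side is at most $Ca^{-\beta}U_a(x)$, and $u$ has a positive
minimum on $\{|x|\leq\rho_0\}$. So $U_a(x)\geq ca^\beta(V(x)-V(x^a))$, with $c$ independent
of $a$.

The quotients $U_a(x)/d$ and $(V(x)-V(x^a))/d$ extend continuously to all $(a,d,x')$ with
$a>0$, $d\geq0$, and the second is positive. Let $M(a)$ be the maximum of the first and
$M_*(a)>0$ the minimum of the second over $0\leq d\leq\rho_0$, $|x'|\leq\rho_0$. Both are
continuous in $a$, and we have shown that
$$\mathcal A=\{a>0:M(a)>0\}=\{a>0:M(a)\geq ca^\beta M_*(a)\}\subset(0,\rho_0).$$
Thus $\mathcal A$ is open and closed in $(0,\infty)$, and so it is empty. The same is true in
every direction, which proves Step 1. With $r=|x|$, the equation becomes
\begin{equation}\label{rad}
r^{N-1}|u_r|^{N-1}=\int_0^r\rho^{N-1}
\big(\lambda\rho^{-\beta}q(u)-v(\rho)\big)u^{N-1}d\rho.
\end{equation}

From now on constants are independent of $\lambda$, and limits are taken as $\lambda\ra0$.

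\st{Step 2.} {\it We have $\lambda q(u(r))\ra0$ for every $r>0$, and
$u(1)\leq C|u_r(1)|$.}\medskip

Suppose that $k=\lambda r^{-\beta}q(u(r))-v(r)$ is positive. By (\ref{rad}) and monotonicity,
$\rho|u_r(\rho)|\geq c(kr^N)^{1/(N-1)}u(r/2)$ for $r/2<\rho<r$. Integration over this
interval gives $kr^N\leq C$. So $\lambda q(u(r))$ is bounded for each fixed $r$.

Suppose that $\lambda q(u(r_0))\geq c$ along a subsequence. Then $u(r_0)\ra\infty$, and
$q(u(r))/q(u(r_0))$ is bounded for each $r\in(0,r_0)$. By (\ref{chi}),
$sq'(s)/q(s)\ra\infty$ as $s\ra\infty$. Therefore $U=u/u(r_0)\ra1$ locally uniformly in
$(0,r_0]$, and $U_r\ra0$ in $L^1_{\rm loc}$. By (\ref{rad}), the functions
$r^{N-1}|U_r|^{N-1}$ are locally equi-Lipschitz, so they tend to zero locally uniformly.
Differentiating (\ref{rad}), we see that $\lambda r^{-\beta}q(u)\ra v$ as distributions on
$(0,r_0)$. But these functions are nonincreasing, while $v$ is strictly increasing. This
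proves the first claim.

For small $\lambda$ we now have $\lambda r^{-\beta}q(u)-v\leq-v(0)/2$ on $[1,2]$. By
(\ref{rad}), $|u_r|$ decreases on $[1,2]$, and $|u_r(1)|^{N-1}\geq v(0)u(2)^{N-1}/2$. Since
$u(1)\leq u(2)+|u_r(1)|$, the second claim follows.\medskip

We pass to the variable $\tau=\log(n^N/(\lambda r^n))$, and write $u'=du/d\tau\geq0$. The
radius $r=1$ corresponds to $\tau_0=\log(n^N/\lambda)\ra\infty$. With $\varphi=(u')^{N-1}$,
$y=e^{-\tau}f(u)$ and $W=n^{-N}r^Nv(r)$, equation (\ref{rad}) gives
\begin{equation}\label{ode}
\varphi'=Wu^{N-1}-y,\qquad\varphi(\infty)=0,\qquad
0<W\leq Ce^{\tau_0-\tau}\quad(\tau\geq\tau_0).
\end{equation}
Where $u'>0$, put
$$w=u/u',\qquad\xi=y/\varphi=e^{-\tau}q(u)w^{N-1}.$$
By Step 2, $w(\tau_0)\leq C$ and $\xi(\tau_0)\ra0$. On the other hand
$\varphi\leq e^{-\tau}f(\|u\|_\infty)<Ny$ for large $\tau$. So there is a first
$\tau_1>\tau_0$ at which $\varphi=Ny$, and $0<\xi\leq1/N$ on $[\tau_0,\tau_1]$. Let $u_1$,
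$w_1$ be the values of $u$, $w$ at $\tau_1$.

\st{Step 3.} {\it We have $w_1/N'\leq\tau_1-\tau_0+C$ and $g(u_1)\geq\tau_1-C$.}\medskip

Let $\eta=Ww^{N-1}$. By (\ref{ode}),
$$w'=1+\f{w(\xi-\eta)}{N-1},\qquad\xi'=\xi\Big(\f{\chi(u)}w-1+\xi-\eta\Big).$$
Put $Z=w(1-\xi)-\tau$ and $z=\tau-g(u)$. On $[\tau_0,\tau_1]$, using (\ref{chi}),
\begin{equation}\label{Z}
Z'=\xi\big(N'w(1-\xi)-\chi(u)-1\big)+w\eta\,\f{N\xi-1}{N-1}\leq N'\xi\,(Z+z+C_1).
\end{equation}
Note that $Z(\tau_0)\leq C-\tau_0$. Let $[\tau_0,\tau_2]\subset[\tau_0,\tau_1]$ be the
maximal interval on which $Z\leq-\tau_0/2$. There $w\leq\tau/(1-\xi)\leq N'\tau$. By
(\ref{l2}) and $g\geq1$,
\begin{equation}\label{xi}
\xi\leq Ce^{-z}\big(\tau/g(u)\big)^{N-1}\leq Ce^{-z}(1+z_+)^{N-1}
\quad\hbox{on }[\tau_0,\tau_2].
\end{equation}
Fix $\epsilon\in(0,1/4)$ with $N'(1-\epsilon)>1+2\epsilon$. For small $\lambda$, (\ref{Z}) and
(\ref{xi}) show that on $[\tau_0,\tau_2]$ we have $Z'\leq0$ where $z<\epsilon\tau_0$, and
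$Z'\leq Ce^{-z/2}$ elsewhere.

The integral of $e^{-z/2}$ over the part where $z>\epsilon\tau$ is at most $2/\epsilon$. It
remains to consider $S=\{\tau\in[\tau_0,\tau_2]:\epsilon\tau_0\leq z\leq\epsilon\tau\}$.
Uniformly on $S$ we have $\xi\ra0$, hence $w\leq(1+o(1))\tau$, and also
$g(u)\geq(1-\epsilon)\tau$. So $u$ is large there, and (\ref{poh}) gives
$$z'=1-\f{u\,g'(u)}w\leq-\epsilon\quad\hbox{on }S.$$
Moreover $z$ is injective on $S$. Indeed, suppose it takes the same value at two points of
$S$. Every intermediate point with that value also belongs to $S$. Then $z'<0$ at all these
points, which is impossible. A change of variables now gives
$\int_Se^{-z/2}d\tau\leq2/\epsilon$.

It follows that $Z\leq C-\tau_0$ on $[\tau_0,\tau_2]$, and so $\tau_2=\tau_1$ for small
$\lambda$. Since $\xi(\tau_1)=1/N$, the bound for $Z(\tau_1)$ is the first claim, and
(\ref{xi}) gives $z(\tau_1)\leq C$, which is the second.

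\st{Step 4.} {\it We have $g(u_1)\leq w_1/N'+C$.}\medskip

First, $\tau_1-\tau_0\ra\infty$. Otherwise, along a subsequence, $w_1$ is bounded and the
radius corresponding to $\tau_1$ stays away from zero. Step 2 would then give
$\xi(\tau_1)\ra0$. Next, for $\tau\geq\tau_1$,
$$\f{Wu^{N-1}}y\leq\f{Ce^{\tau_0}}{q(u_1)}=CNe^{\tau_0-\tau_1}w_1^{N-1}=:\epsilon_1,$$
and $(1+w_1)\epsilon_1\ra0$ by Step 3. By (\ref{ode}),
$\int_{\tau_1}^\infty Wu^{N-1}d\tau\leq2\epsilon_1\varphi(\tau_1)$.

Step 3 shows that $u_1\ra\infty$, and (\ref{poh}) shows that $(g(s)-C_1)/s$ increases for
large $s$. So (\ref{chi}) gives $f'/f\geq k:=N'(g(u_1)-C_1)/u_1>0$ on $[u_1,\infty)$.
Consider $\Psi=y-\varphi+k\varphi^{N'}/N'$, a function of the type used in \cite{AP}. It
tends to zero as $\tau\ra\infty$, and for $\tau\geq\tau_1$,
$$\Psi'=\Big(\f{f'(u)}{f(u)}-k\Big)yu'-Wu^{N-1}(1-ku')\geq-Wu^{N-1}.$$
Hence $\Psi(\tau_1)\leq2\epsilon_1\varphi(\tau_1)$. Multiplying by $w_1/\varphi(\tau_1)$, we
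get $g(u_1)-C_1-w_1/N'\leq2\epsilon_1w_1$, which proves Step 4.\medskip

Steps 3 and 4 together give $\tau_0\leq C$. This contradicts $\tau_0\ra\infty$.\epf

\pf[Proof of necessity in Theorem 1.2] Suppose that the supremum in (\ref{star}) is a finite
number $D$. The function $a(s)=\inf_{t\geq s}t^{-N'}g_+(t)$ is continuous and nondecreasing,
and
$$g_-(s)-D\leq a(s)s^{N'}\leq g_+(s).$$
Monotone interpolation on a sufficiently fine locally finite partition gives a nondecreasing
$C^1$ function $\tilde a$ with $|\tilde a(s)-a(s)|\leq s^{-N'}$. Then
$G(s)=\tilde a(s)s^{N'}$ tends to infinity, and $sG'\geq N'G$.

Choose $s_0$ with $G>N$ on $[s_0,\infty)$, and define $q$ there by $\ell(q)=G$. By
(\ref{l1}), $sq'/q\geq sG'/N>1$ and $cq_-\leq q\leq Cq_+$. On $[0,s_0]$ let
$q(s)=q(s_0)(s/s_0)^j$, where $j=s_0q'(s_0)/q(s_0)>1$. Then $q\in C^1[0,\infty)$ and $q(s)/s$
is increasing. So $f(s)=s^{N-1}q(s)$ satisfies $(H_0)$, and $(H_2)$ with $\mu=N+1$. Thus
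$\lambda f\in\mathcal F(q_-,q_+)$ for every $\lambda>0$. Given $V$ satisfying $(V_4)$,
Proposition 5.1 shows that there is no bounded positive solution for small $\lambda$.\epf

\pf[Proof of necessity in Theorem 1.3] If (\ref{AP}) fails, then (\ref{poh}) holds. Fix $V$
satisfying $(V_4)$. Suppose that $U$ is a bounded positive solution of (\ref{P}) with
nonlinearity $f$ and potential $\rho^NV(\rho x)$, which also satisfies $(V_4)$. Then
$U(x/\rho)$ solves (\ref{P}) with nonlinearity $\rho^{-n}f$ and potential $V$. By
Proposition 5.1 this is impossible for large $\rho$.\epf

\end{document}
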